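\documentclass[11pt]{article}

\usepackage{amsfonts,amsmath,amssymb,latexsym}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newenvironment{proof}
      {\medskip\noindent{\bf Proof:}\hspace{1mm}}
      {\hfill$\Box$\medskip}

\def\qed{\ifvmode\mbox{ }\else\unskip\fi\hskip 1em plus 10fill$\Box$}
\newcommand{\Sh}{\mathrm{Sh}}

\title{\vspace{-0.7cm}Almost bipartite graphs of arbitrarily large chromatic number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
For a graph $G$, let $h_G(n)$ be the least integer such that every subgraph of $G$ with at most $n$ vertices can be made bipartite by deleting at most $h_G(n)$ edges. In 1982, Erd\H{o}s, Hajnal and Szemer\'edi found graphs of arbitrarily large infinite chromatic number with $h_G(n) \leq 2n^{3/2}$, and Erd\H{o}s conjectured that the exponent can be lowered to $1+\epsilon$. For chromatic number $\aleph_1$ this follows from a construction of Lambie-Hanson, which does not extend to larger cardinals. We prove it for all cardinals. Adapting the parity rule that Conlon, Fox and Sudakov used to improve the stepping-up lemma, we show that the shift graph on $k$-tuples has $h_G(n)=\Theta(n^{1+1/k})$ for every fixed $k \geq 2$. We then combine the same rule with a construction on trees. For every uncountable cardinal $\mu$ and every $\epsilon>0$, this gives a graph of chromatic number $\mu$ with $h_G(n) \leq \epsilon n \log n/\log\log n$ for all large $n$.
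\end{abstract}

\section{Introduction}

The {\it chromatic number} $\chi(G)$ of a finite or infinite graph $G$ is the least cardinal $\kappa$ such that the vertices of $G$ can be colored with $\kappa$ colors without creating a monochromatic edge. We write $h_G(n)$ for the least integer such that every subgraph of $G$ with at most $n$ vertices can be made bipartite by deleting at most $h_G(n)$ edges. Equivalently, any $n$ or fewer vertices of $G$ have a $2$-coloring with at most $h_G(n)$ monochromatic edges.

How close to bipartite can the finite subgraphs of a graph of large chromatic number be? The systematic study of this question was begun by Erd\H{o}s, Hajnal and Szemer\'edi \cite{EHS82}. They asked whether $h_G(n)$ can tend to infinity arbitrarily slowly when $\chi(G)$ is infinite. A negative answer, found by GPT-6 Astra, was recently reported by Adamczewski and Bloom \cite{AB26}. For uncountable chromatic number the problem lives on a different scale. Such a graph contains infinitely many disjoint odd cycles of the same length, so $h_G(n)$ is at least linear in $n$. It also contains every finite bipartite graph \cite{EH66}, so one cannot get a good upper bound by making all finite subgraphs sparse.

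The standard examples are the {\it shift graphs} of Erd\H{o}s and Hajnal \cite{EH68}. For $k \geq 2$ and an infinite cardinal $\lambda$, the vertices of $\Sh_k(\lambda)$ are the increasing sequences $x=(x_1,\ldots,x_k)$ of ordinals less than $\lambda$. We write $x \rightarrow y$ if $y_i=x_{i+1}$ for $1 \leq i<k$, and we join $x$ and $y$ if $x \rightarrow y$ or $y \rightarrow x$. Let $\exp_0(\kappa)=\kappa$ and $\exp_{i+1}(\kappa)=2^{\exp_i(\kappa)}$. The Erd\H{o}s--Rado theorem \cite{ER56} says that if $\kappa$ is infinite and $\lambda>\exp_{k-1}(\kappa)$, then every $\kappa$-coloring of the $k$-subsets of $\lambda$ has an infinite monochromatic set. Hence
\begin{equation}\label{er}
\chi(\Sh_k(\lambda))>\kappa \quad \mbox{whenever} \quad \lambda>\exp_{k-1}(\kappa).
\end{equation}
Using the case $k=2$, Erd\H{o}s, Hajnal and Szemer\'edi \cite{EHS82} proved the following.

\begin{theorem}[Erd\H{o}s, Hajnal and Szemer\'edi]\label{ehs}
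For every infinite cardinal $\kappa$, there is a graph $G$ with $\chi(G)>\kappa$ and $h_G(n) \leq 2n^{3/2}$.
\end{theorem}

They also reached the exponent $1+\epsilon$ for a weaker requirement, in which the graph left after the deletion need only be $r$-colorable for some $r$ depending on $\epsilon$. Erd\H{o}s \cite{E81} conjectured that the exponent $1+\epsilon$ is possible with two colors. The conjecture is recorded, for chromatic number $\aleph_1$, as part of Problem 111 in \cite{Bl}. He later asked \cite{E97} whether every infinite cardinal is the chromatic number of a graph with $h_G(n)=O(n)$.

The closest earlier work is that of Lambie-Hanson \cite{LH20}. Given any $f:\mathbb{N} \rightarrow \mathbb{N}$, he constructs a graph $G$ of chromatic number $\aleph_1$ whose edges are partitioned into forests $E_0,E_1,\ldots$ in such a way that $\bigcup_{j \geq i}E_j$ has no odd cycle of length at most $f(i)$. Deleting the first $i$ forests shows that $h_G(n) \leq in$ for $n \leq f(i)$. Although this is not stated in \cite{LH20}, it confirms the conjecture for $\aleph_1$, with a better bound than any in this paper. However, the construction gives each vertex only countably many earlier neighbors, so it cannot produce a larger chromatic number. Above $\aleph_1$, we know of no earlier improvement on Theorem \ref{ehs}.

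Our first result determines the order of $h_G(n)$ for every shift graph.

\begin{theorem}\label{shift}
For each $k \geq 2$ there is $c_k>0$ such that if $\lambda$ is infinite, $G=\Sh_k(\lambda)$ and $n \geq (2k+1)^k$, then
$$c_kn^{1+1/k} \leq h_G(n) \leq 3kn^{1+1/k}.$$
\end{theorem}

By (\ref{er}), taking $k>1/\epsilon$ lowers the exponent in Theorem \ref{ehs} to $1+\epsilon$ for every $\kappa$. In one natural class of graphs, nothing better is possible. Halevi, Kaplan and Shelah \cite{HKS24} proved that a graph which is stable in the sense of model theory and has chromatic number greater than $\exp_2(\aleph_0)$ contains all finite subgraphs of some shift graph. By Theorem \ref{shift}, any such graph has $h_G(n) \geq n^{1+c}$ for some $c>0$ and all large $n$. In the other direction, our upper bound also holds for the graph on all sequences of $k$ distinct ordinals, which is stable.

Outside this class one can do much better. Our second result is the following.

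\begin{theorem}\label{tree}
For every uncountable cardinal $\mu$ and every $\epsilon>0$, there is a graph $G$ with $\chi(G)=\mu$ which has the following two properties.
\begin{enumerate}
\item For all sufficiently large $n$, $$h_G(n) \leq \epsilon\,\frac{n\log n}{\log\log n}.$$
\item Every subgraph with $n$ vertices can be made bipartite by deleting at most $\epsilon n$ vertices.
\end{enumerate}
\end{theorem}

The second property by itself was established for shift graphs in \cite{EHS82}. It implies that $G$ has no odd cycle of length less than $1/\epsilon$.

Both proofs use an idea from the improved stepping-up lemma of Conlon, Fox and Sudakov \cite{CFS13}. They color a tuple by the parity of the location of the first local extremum in an associated sequence. When the tuple is shifted by one place, the extremum moves by one place and the color changes, unless the extremum is at an end. We keep the parity rule, but take the extremum over all blocks of consecutive entries, with respect to a function fitted to the subgraph being colored. For Theorem \ref{shift}, this function is chosen so that an extremum at an end leaves few ways to continue the tuple.

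We do not determine the least possible order of $h_G(n)$ for graphs of large chromatic number. In particular, we prove no lower bound for general graphs and do not address the question of Erd\H{o}s about linear growth. It would be interesting to know whether every graph with $\chi(G)>\aleph_1$ satisfies $h_G(n) \geq c_G\, n\log n/\log\log n$ for some $c_G>0$ and all large $n$.

\section{Marker Colorings}

In this section we describe a family of $2$-colorings of sequences, one for each way of ordering their blocks, and then single out the two orders that we need.

A {\it word} is a finite sequence of distinct ordinals, which we call its {\it letters}. We write $|u|$ for the length of a word $u$ and $\emptyset$ for the empty word. A {\it block} of $x=(x_1,\ldots,x_k)$ is a word $(x_i,\ldots,x_j)$ with $1 \leq i \leq j \leq k$, and $i$ is its {\it location} in $x$. The location is well defined because the letters of $x$ are distinct. For words $x$ and $y$ of the same length $k \geq 2$, increasing or not, $x \rightarrow y$ means as before that $y_i=x_{i+1}$ for $1 \leq i<k$.

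Let $\prec$ be a linear order on the nonempty words. The {\it marker} $\pi(x)$ of a nonempty word $x$ is the largest block of $x$ in this order. The {\it marker coloring} $C=C_{\prec}$ is given by
$$
C(x)=\left\{\begin{array}{ll}
0&\mbox{ if the location of $\pi(x)$ in $x$ is even,}\\
1&\mbox{ if the location of $\pi(x)$ in $x$ is odd.}
\end{array}\right.
$$
The following lemma is our version of the parity rule from \cite{CFS13}.

\begin{lemma}\label{parity}
Let $x$ and $y$ be words of length $k \geq 2$ with $x \rightarrow y$. If $\pi(x)$ does not contain $x_1$ and $\pi(y)$ does not contain $y_k$, then $C(x) \neq C(y)$.
\end{lemma}

\begin{proof}
Let $z=(x_2,\ldots,x_k)=(y_1,\ldots,y_{k-1})$. By assumption, $\pi(x)$ and $\pi(y)$ are both blocks of $z$. Every block of $z$ is a block of $x$ and of $y$, so both markers are equal to the largest block of $z$. The location of this block in $x$ exceeds its location in $y$ by one.
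\end{proof}

Our first order depends on a set $X$ of $n \geq 1$ words of length $k$. For a nonempty word $u$, let $w(u)$ be the number of members of $X$ which have $u$ as a block. Put
$$w(\emptyset)=kn, \qquad D=(kn)^{1/k}, \qquad p(u)=w(u)D^{|u|}.$$
Choose $\prec$ so that $p(u)<p(u')$ implies $u \prec u'$, breaking ties in any fixed way. We call $\prec$ a {\it frequency order} for $X$. Maximizing a quantity of this form is a familiar device in the study of sunflowers (see, e.g., \cite{ALWZ21}). We need two facts about it. Here $ua$ and $au$ denote the words obtained by adding a new letter $a$ at the end or at the beginning of $u$.

\vspace{0.2cm}

(a) For every word $u$, empty or not, $\sum_a w(ua) \leq w(u)$ and $\sum_a w(au) \leq w(u)$.

(b) If $x \in X$ and $u$ is empty or a block of $x$, then $p(\pi(x)) \geq p(u)>0$.

\vspace{0.2cm}

For nonempty $u$, fact (a) holds because a member of $X$ contains $u$ at most once, and so contains at most one word of the form $ua$ and at most one of the form $au$. For empty $u$, both sums are equal to $kn$. For nonempty $u$, fact (b) follows from the definition of the marker. For empty $u$, note that $x$ is a block of itself, so $p(\pi(x)) \geq p(x) \geq D^k=p(\emptyset)$.

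Our second order depends only on a finite set $A$ of letters. Order $A$ uniformly at random, order the one-letter words from $A$ accordingly, and put all other words below them in any fixed way. We call the result a {\it random order} on $A$. The marker of a word with letters in $A$ is then a single letter, and its location is uniformly distributed. Markers of this kind are well known, for instance as the fingerprints of \cite{SWA03}. By Lemma \ref{parity}, we have the following fact.

\vspace{0.2cm}

(c) If $x \rightarrow y$ are words of length $k$ with letters in $A$, then, for a random order on $A$, the probability that $C(x)=C(y)$ is at most $2/k$.

\vspace{0.2cm}

We use the frequency order in the next section and the random order in the last one.

\section{Proof of Theorem \ref{shift}}

We begin with the upper bound, which holds for every $n$ and does not require the words to be increasing.

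\vspace{0.1cm}
\noindent
{\bf Proof of Theorem \ref{shift}, upper bound:}
As the bound increases with $n$, it is enough to color a set $X$ of exactly $n$ words of length $k$. Let $C$ be the marker coloring given by a frequency order for $X$. We count the pairs $x,y \in X$ with $x \rightarrow y$ and $C(x)=C(y)$. By Lemma \ref{parity}, each such pair falls under one of the following two cases.

{\bf Case 1:} $\pi(y)$ contains $y_k$. Then $\pi(y)=ua$, where $a=y_k$ and $u$ consists of the last $j$ letters of $x$ for some $0 \leq j \leq k-1$. The word $u$ is empty or a block of $y$. By (b), we have $p(ua) \geq p(u)>0$, that is,
$$w(ua) \geq w(u)/D>0.$$
By (a), for a given $u$ at most $D$ letters $a$ satisfy this inequality. There are $n$ choices for $x$ and $k$ choices for $j$. These determine $u$, while $x$ and $a$ together determine $y$. So there are at most $kDn$ pairs in this case.

{\bf Case 2:} $\pi(x)$ contains $x_1$. Then $\pi(x)=au$, where $a=x_1$ and $u$ consists of the first $j$ letters of $y$ for some $0 \leq j \leq k-1$. By (b), we have $w(au) \geq w(u)/D>0$. Once $y$ and $j$ are chosen, (a) leaves at most $D$ choices for $a$, and hence for $x$. So there are again at most $kDn$ pairs.

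Since $k^{1/k}<3/2$, the number of monochromatic edges is at most
$$2kDn=2k \cdot k^{1/k}n^{1+1/k} \leq 3kn^{1+1/k},$$
as required. \qed

\vspace{0.1cm}
\noindent
{\bf Proof of Theorem \ref{shift}, lower bound:}
Let $m=\lfloor n^{1/k} \rfloor \geq 2k+1$, and consider any $2$-coloring of the $\binom{m}{k} \leq n$ vertices whose letters lie in $\{1,\ldots,m\}$. The edges among these vertices correspond to the $(k+1)$-subsets of $\{1,\ldots,m\}$.

Take any $a_1<\cdots<a_{2k+1}$ in this range. Sliding a window of length $k$ along this list gives a path with $k+1$ edges from $(a_1,\ldots,a_k)$ to $(a_{k+2},\ldots,a_{2k+1})$. Doing the same after removing $a_{k+1}$ from the list gives a path with $k$ edges between the same two vertices. The two lengths have different parity, so one of the paths contains a monochromatic edge. Thus every $(2k+1)$-subset contains a $(k+1)$-subset corresponding to a monochromatic edge. The number of monochromatic edges is therefore at least
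$$\binom{m}{2k+1}\bigg/\binom{m-k-1}{k}=\binom{m}{k+1}\bigg/\binom{2k+1}{k+1} \geq c_kn^{1+1/k},$$
where the last step uses $m \geq n^{1/k}/2$ and $\binom{m}{k+1} \geq (m/(k+1))^{k+1}$. \qed

\section{Proof of Theorem \ref{tree}}

We construct a graph whose vertices are nodes of a tree and carry labels from a shift graph. The construction is a transfinite relative of that of Zykov \cite{Z49}. Joining each vertex to a carefully chosen set of its predecessors is a method that goes back to Hajnal and M\'at\'e \cite{HM75}, and it is carried out on trees in \cite{S15} and \cite{LH20}.

Fix an infinite cardinal $\kappa$ and an integer $k \geq 2$. Let $\lambda=(\exp_k(\kappa))^+$ and $B=\Sh_{k+1}(\lambda)$. Then $B$ has $\lambda$ vertices, and $\chi(B)>\kappa$ by (\ref{er}). As usual, we identify an ordinal with the set of smaller ordinals.

A {\it history} is a sequence $t=((b_\xi,N_\xi))_{\xi<\alpha}$ of length $|t|=\alpha<\lambda^+$, with $b_\xi \in V(B)$ and $N_\xi \subseteq \xi$, which satisfies the following conditions.

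\vspace{0.2cm}

(H1) For each $\xi$, we have $|N_\xi| \leq \kappa$, and $b_\xi \rightarrow b_\eta$ for all $\eta \in N_\xi$.

(H2) The sets $N_\xi$ are pairwise disjoint.

(H3) If $\eta<\eta'$ both lie in $N_\xi$, then every element of $N_{\eta'}$ is larger than $\eta$.

\vspace{0.2cm}

Every initial segment of a history is a history. The vertices of the graph $G_{\kappa,k}$ are the histories of successor length. If $v$ is a vertex of length $\xi+1$, its {\it label} is $b(v)=b_\xi$, and its {\it children} are its initial segments of length $\eta+1$ with $\eta \in N_\xi$. We call $v$ a {\it parent} of each of its children. The edges of $G_{\kappa,k}$ are the pairs consisting of a vertex and one of its children. By (H1), if $u$ is a child of $v$, then $b(v) \rightarrow b(u)$.

We first find the chromatic number of this graph and then examine its finite subgraphs.

\begin{lemma}\label{chromatic}
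The graph $G_{\kappa,k}$ has chromatic number $\kappa^+$.
\end{lemma}

\begin{proof}
Each vertex has at most $\kappa$ children, all shorter than itself. Coloring greedily by induction on length therefore uses at most $\kappa^+$ colors. For the lower bound, suppose that $f$ is a proper coloring of $G_{\kappa,k}$ with colors in $\kappa$. We will produce a proper coloring of $B$ with the same colors, which is a contradiction.

Say that a history $t'$ is a {\it free extension} of $t$ if $t$ is an initial segment of $t'$ and, in $t'$, we have $N_\xi \cap |t|=\emptyset$ for all $\xi \geq |t|$. This relation is reflexive and transitive. Consider a well-ordered chain of at most $\lambda$ histories, each a free extension of the earlier ones. Its union has length less than $\lambda^+$, because $\lambda^+$ is regular. So the union is a history, and it is a free extension of every member of the chain.

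For a history $t$, let $P(t)$ be the set of pairs $(b(v),f(v))$, where $v$ ranges over the vertices other than $t$ which are free extensions of $t$. If $t'$ is a free extension of $t$, then $P(t') \subseteq P(t)$. We claim that there is a history $t^*$ such that
\begin{equation}\label{stable}
P(t')=P(t^*) \quad \mbox{for every free extension $t'$ of $t^*$.}
\end{equation}
To see this, start with the empty history and go through the $\lambda$ pairs $q \in V(B) \times \kappa$ in some well-order, taking unions at limit steps. At the step for $q$, if the current history has a free extension $t'$ with $q \notin P(t')$, replace it by such a $t'$. Let $t^*$ be the union of all the histories obtained. Suppose that $q \notin P(t')$ for some free extension $t'$ of $t^*$. Then $t'$ was a possible choice at the step for $q$, so $q$ was removed at that step, and $q \notin P(t^*)$. This proves (\ref{stable}).

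Now fix $b \in V(B)$. Let $\Gamma(b)$ be the set of colors $\gamma$ such that $(b',\gamma) \in P(t^*)$ for some $b'$ with $b \rightarrow b'$. List these colors as $(\gamma_i)_{i<\theta}$ with $\theta \leq \kappa$. We choose vertices $u_i$ for $i<\theta$ by recursion. Let $s_i$ be the union of $t^*$ and all $u_j$ with $j<i$, which is a free extension of $t^*$. By (\ref{stable}), we can choose a vertex $u_i \neq s_i$ which is a free extension of $s_i$ and satisfies $b \rightarrow b(u_i)$ and $f(u_i)=\gamma_i$. Let $\eta_i+1$ be the length of $u_i$, and note that $\eta_i \geq |s_i|$.

Let $s$ be the union of $t^*$ and all the $u_i$. Form $v$ by appending to $s$ the term $(b,N)$, where $N=\{\eta_i:i<\theta\}$. We check that $v$ is a history. Condition (H1) holds by the choice of the $u_i$. For (H2), we need that $\eta_i$ lies in none of the sets $N_\xi$ of $s$. For $\xi \leq \eta_i$ this holds because $N_\xi \subseteq \xi$, and for $\xi>\eta_i$ it holds because $s$ is a free extension of $u_i$. For (H3), let $j<i$. As $u_i$ is a free extension of $s_i$, every element of $N_{\eta_i}$ is at least $|s_i|>\eta_j$.

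Hence $v$ is a vertex with label $b$ whose children are the $u_i$. Put $g(b)=f(v)$. Since $f$ is proper, $g(b) \notin \Gamma(b)$. Since $N \cap |t^*|=\emptyset$, the vertex $v$ is a free extension of $t^*$, and so $(b,g(b)) \in P(t^*)$.

Doing this for every $b$ defines a coloring $g:V(B) \rightarrow \kappa$. If $b \rightarrow b'$, then $(b',g(b')) \in P(t^*)$ gives $g(b') \in \Gamma(b)$, and so $g(b') \neq g(b)$. Thus $g$ is proper, contradicting $\chi(B)>\kappa$.
\end{proof}

In the next lemma we group vertices by the size of the subtree above them, as in the heavy path decomposition of Sleator and Tarjan \cite{ST83}.

\begin{lemma}\label{finite}
Let $X$ be a set of $n \geq 1$ vertices of $G_{\kappa,k}$.
\begin{enumerate}
\item For every integer $M \geq 2$, there is a $2$-coloring of $X$ with at most $Mn+\frac{2}{k}\,n\log_M n$ monochromatic edges.
\item The subgraph induced by $X$ can be made bipartite by deleting at most $2n/k$ vertices.
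\end{enumerate}
\end{lemma}

\begin{proof}
Let $A$ be the finite set of letters appearing in the labels of vertices in $X$, and let $C$ be the marker coloring given by a random order on $A$.

We start with the second part. Delete each $v \in X$ for which the marker of $b(v)$ is its first or last letter. The expected number of deleted vertices is $2n/(k+1)$. By Lemma \ref{parity}, applied to words of length $k+1$, the map $v \mapsto C(b(v))$ is a proper coloring of the remaining vertices.

We turn to the first part. For $v \in X$, let $X(v)$ be the set of members of $X$ which have $v$ as an initial segment, including $v$ itself. The {\it scale} of $v$ is
$$\sigma(v)=\lfloor \log_M |X(v)| \rfloor,$$
an integer between $0$ and $\log_M n$. If $u \in X$ is an initial segment of $v$, then $\sigma(u) \geq \sigma(v)$. Call $v$ {\it steep} if it has a child $u \in X$ with $\sigma(u)>\sigma(v)$, and {\it flat} otherwise. These notions do not depend on the random order.

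For a label $b$, let $b^-$ and $b^+$ be the words formed by its first $k$ letters and its last $k$ letters. Then $b^- \rightarrow b^+$. Moreover,
\begin{equation}\label{overlap}
b(v)^+=b(u)^- \quad \mbox{whenever $u$ is a child of $v$.}
\end{equation}
We color $X$ by the rule
$$
\psi(v)=\left\{\begin{array}{ll}
C(b(v)^+)&\mbox{ if $v$ is steep,}\\
1-C(b(v)^-)&\mbox{ if $v$ is flat.}
\end{array}\right.
$$
Consider the edges inside $X$, writing $v$ for the parent and $u$ for the child.

{\bf Case 1:} $v$ is flat. We show that there are at most $Mn$ such edges, whatever their colors. Fix $u$ and let $j=\sigma(u)$. Every flat parent $v \in X$ of $u$ has scale $j$, so $|X(v)| \geq M^j$. No parent of $u$ is a proper initial segment of another, since otherwise the longer one would violate (H2). Hence the sets $X(v)$, for the flat parents $v$ of $u$, are pairwise disjoint. They all lie in $X(u)$, which has fewer than $M^{j+1}$ elements. So $u$ has fewer than $M$ flat parents.

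{\bf Case 2:} $v$ is steep. By (\ref{overlap}), we have $\psi(v)=C(b(u)^-)$.

{\bf Case 2(a):} $u$ is flat. Then $\psi(u)=1-C(b(u)^-)$, so the edge is not monochromatic.

{\bf Case 2(b):} $u$ is steep. Then $\psi(u)=C(b(u)^+)$. As $b(u)^- \rightarrow b(u)^+$, fact (c) shows that the edge is monochromatic with probability at most $2/k$. It remains to count these edges. Fix $v$, and let $u_1,\ldots,u_r$ be its steep children in $X$, in increasing order of length. Each $u_i$ has a child $u_i' \in X$ with $\sigma(u_i')>\sigma(u_i)$. By (H3), $u_i$ is an initial segment of $u_{i+1}'$ for $i<r$. Therefore
$$\log_M n \geq \sigma(u_1')>\sigma(u_1) \geq \sigma(u_2')>\sigma(u_2) \geq \cdots \geq \sigma(u_r')>\sigma(u_r) \geq 0,$$
and so $r \leq \log_M n$. Thus there are at most $n\log_M n$ edges in this case.

The expected number of monochromatic edges is therefore at most $Mn+\frac{2}{k}\,n\log_M n$, and some order on $A$ achieves this bound.
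\end{proof}

\noindent
{\bf Proof of Theorem \ref{tree}:}
Fix an integer $k \geq 2$ with $2/k<\epsilon$. If $\mu=\kappa^+$, let $G=G_{\kappa,k}$. If $\mu$ is a limit cardinal, let $G$ be the disjoint union of the graphs $G_{\kappa,k}$ over all infinite cardinals $\kappa<\mu$. In either case, $\chi(G)=\mu$ by Lemma \ref{chromatic}.

Apply Lemma \ref{finite} separately within each $G_{\kappa,k}$ and add up the results. This gives the second part of the theorem. It also gives
$$h_G(n) \leq Mn+\frac{2}{k}\cdot\frac{n\log n}{\log M}$$
for every integer $M \geq 2$. For large $n$, take $M=\lceil \log n/(\log\log n)^2 \rceil$. The right-hand side is then $(2/k+o(1))\,n\log n/\log\log n$, which gives the first part. \qed

\begin{thebibliography}{99}

\bibitem{AB26}
T. Adamczewski and T. F. Bloom, FrontierMath Erd\H{o}s, preprint, arXiv:2609.25050.

\bibitem{ALWZ21}
R. Alweiss, S. Lovett, K. Wu and J. Zhang, Improved bounds for the sunflower lemma, {\it Ann. of Math.} {\bf 194} (2021), 795--815.

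\bibitem{Bl}
T. F. Bloom, Erd\H{o}s Problems, Problem 111, {\tt www.erdosproblems.com/111}.

\bibitem{CFS13}
D. Conlon, J. Fox and B. Sudakov, An improved bound for the stepping-up lemma, {\it Discrete Appl. Math.} {\bf 161} (2013), 1191--1196.

\bibitem{E81}
P. Erd\H{o}s, On the combinatorial problems which I would most like to see solved, {\it Combinatorica} {\bf 1} (1981), 25--42.

\bibitem{E97}
P. Erd\H{o}s, Some recent problems and results in graph theory, {\it Discrete Math.} {\bf 164} (1997), 81--85.

\bibitem{EH66}
P. Erd\H{o}s and A. Hajnal, On chromatic number of graphs and set-systems, {\it Acta Math. Acad. Sci. Hungar.} {\bf 17} (1966), 61--99.

\bibitem{EH68}
P. Erd\H{o}s and A. Hajnal, On chromatic number of infinite graphs, in {\it Theory of Graphs (Tihany, 1966)}, Academic Press, New York, 1968, 83--98.

\bibitem{EHS82}
P. Erd\H{o}s, A. Hajnal and E. Szemer\'edi, On almost bipartite large chromatic graphs, {\it Ann. Discrete Math.} {\bf 12} (1982), 117--123.

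\bibitem{ER56}
P. Erd\H{o}s and R. Rado, A partition calculus in set theory, {\it Bull. Amer. Math. Soc.} {\bf 62} (1956), 427--489.

\bibitem{HM75}
A. Hajnal and A. M\'at\'e, Set mappings, partitions, and chromatic numbers, in {\it Logic Colloquium '73}, North-Holland, Amsterdam, 1975, 347--379.

\bibitem{HKS24}
Y. Halevi, I. Kaplan and S. Shelah, Infinite stable graphs with large chromatic number II, {\it J. Eur. Math. Soc.} {\bf 26} (2024).

\bibitem{LH20}
C. Lambie-Hanson, On the growth rate of chromatic numbers of finite subgraphs, {\it Adv. Math.} {\bf 369} (2020), 107176.

\bibitem{SWA03}
S. Schleimer, D. S. Wilkerson and A. Aiken, Winnowing: local algorithms for document fingerprinting, in {\it Proc. ACM SIGMOD 2003}, 76--85.

\bibitem{ST83}
D. D. Sleator and R. E. Tarjan, A data structure for dynamic trees, {\it J. Comput. System Sci.} {\bf 26} (1983), 362--391.

\bibitem{S15}
D. T. Soukup, Trees, ladders and graphs, {\it J. Combin. Theory Ser. B} {\bf 115} (2015), 96--116.

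\bibitem{Z49}
A. A. Zykov, On some properties of linear complexes, {\it Mat. Sbornik} {\bf 24} (1949), 163--188.

\end{thebibliography}

\end{document}
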